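\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\kac}{\mathbb{S}^{N-1}(\sqrt{N})}

\title{Gaussians Determine The Subadditivity Of The Entropy On The Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the entropic inequalities on the sphere in which marginals in arbitrary groups of variables appear with arbitrary weights. We show that the optimal constant in Shearer's form of any such inequality is given, up to an absolute factor, by a finite dimensional problem for product Gaussian measures. Nothing is assumed on the density or on the weights. As an application, we show that Kac's walk with nearest neighbour collisions satisfies the many body Cercignani's conjecture on the diffusive scale if and only if the dimension of space is at most two.
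\end{abstract}
\maketitle

\section{Introduction.}\label{sec:intro}
The uniform probability measure $d\sigma^N$ on $\kac$ and the standard Gaussian measure on $\R^N$ describe the same gas, in the micro-canonical and in the canonical ensemble. As $N$ grows they agree on observables of finitely many velocities. The entropy depends on all the velocities at once, and it tells the two apart. For the Gaussian, the entropies of the first marginals of a density add up to at most its total entropy. On the sphere an extra factor $2$ is needed, as Carlen, Lieb and Loss discovered in \cite{CLL}. Einav showed in \cite{Einav} that this factor can be lowered to $1+o(1)$ for densities whose entropy is of order $N$ and which obey suitable moment and Fisher information bounds.

In this work we prove an equivalence of ensembles of another kind. It asks nothing of the density, and it covers marginals in arbitrary groups of variables.

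\begin{definition}
The relative entropy of two probability measures is $H(\mu|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. For a probability density $F$ on $\kac$ we write $H_N(F)=\int F\log F\,d\sigma^N$.
\end{definition}

\begin{definition}
A \emph{block} is a set $A\subset[N]=\{1,\dots,N\}$ with $|A|\geq2$. We denote by $E_AF$ the average of $F$ over all rotations of the variables $(v_i)_{i\in A}$. This is the marginal of $F$ on the sphere in the remaining variables. We set
\[
H_A(F)=H_N(F)-H_N(E_AF).
\]
Given non-negative weights $\theta=(\theta_A)$ on the blocks, $\kappa(\theta)$ is the largest constant such that
\begin{equation}\label{eq:shearer}
\kappa(\theta)H_N(F)\leq\sum_A\theta_AH_A(F)
\end{equation}
for all probability densities $F$ of finite entropy.
\end{definition}

Inequality \eqref{eq:shearer} is Shearer's form of the subadditivity inequality
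\[
\sum_A\theta_AH_N(E_AF)\leq\Big(\sum_A\theta_A-\kappa(\theta)\Big)H_N(F),
\]
and it is dual to a Brascamp--Lieb inequality on the sphere \cite{CC}. Following \cite{CLL,BCM}, the general result is due to Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM}.

\begin{theorem}[\cite{BCLM}]\label{thm:known}
For all weights, $\kappa(\theta)\geq\min_{i<j}\sum_{A\ni i,j}\theta_A$.
\end{theorem}

Unit weights on the blocks of size $N-1$ give back the sharp inequality of \cite{CLL}. However, the bound vanishes as soon as two particles share no block, which is the case for any local interaction. Caputo and Salez \cite{CS} found a new proof of Theorem \ref{thm:known} by curvature, and pointed to the optimal constant for arbitrary weights as a challenging problem. The method of \cite{GJLL} bounds constants of this type from below in terms of uniform mixing times, but does not identify them.

The goal of this paper is to determine $\kappa(\theta)$ for all weights, up to an absolute factor. The answer is expressed through the canonical ensemble.

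\begin{definition}\label{def:gauss}
For a temperature profile $T\in(0,\infty)^N$ let $\overline T_A=|A|^{-1}\sum_{i\in A}T_i$ and
\[
\Phi_A(T)=|A|\log\overline T_A-\sum_{i\in A}\log T_i,\qquad \Phi=\Phi_{[N]}.
\]
The \emph{Gaussian constant} of the weights is
\[
\kappa_G(\theta)=\inf_{T\text{ not constant}}\frac{\sum_A\theta_A\Phi_A(T)}{\Phi(T)}.
\]
\end{definition}

If $\gamma_T$ is the centred product Gaussian with variances $T_i$, and $T'$ is obtained from $T$ by averaging over $A$, then $\Phi_A(T)=2H(\gamma_T|\gamma_{T'})$. Thus $\kappa_G$ is the best constant when only local Maxwellians compete. Our first main theorem is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $N\geq2$ and all weights $\theta$,
\[
C^{-1}\kappa_G(\theta)\leq\kappa(\theta)\leq C\kappa_G(\theta).
\]
\end{theorem}

The upper bound comes from test functions, and the substance of the theorem is the lower bound. It may be viewed as a spherical counterpart, up to a constant factor, of Lieb's theorem \cite{Lieb} that Gaussians determine the Euclidean Brascamp--Lieb constants.

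Inequality \eqref{eq:shearer} is closely tied to kinetic theory. The operator $\mathcal L=\sum_A\theta_A(E_A-I)$ generates Kac's walk with collision rates $\theta$. Its entropy--entropy production ratio is
\[
\Gamma(\theta)=\inf_F\frac{-\int(\mathcal LF)\log F\,d\sigma^N}{H_N(F)},
\]
and $H_N(e^{t\mathcal L}F)\leq e^{-\Gamma(\theta)t}H_N(F)$. Since $\int E_AF\log F\,d\sigma^N\leq H_N(E_AF)$, we have $\Gamma\geq\kappa$. The many body Cercignani's conjecture asks whether $\Gamma$ is of the order of the spectral gap. In Kac's original model, where every pair collides at rate $2/(N-1)$, it is not. Villani \cite{Villani} proved $\Gamma\geq2/(N-1)$, the ratio was shown to degenerate in \cite{CCRLV,Einav1}, and Gao, Wang and Xia \cite{GWX} proved that Villani's bound is an equality. Conditional inequalities appear in \cite{CCE}. For pair collisions on a general graph, Kim, Quattropani and Sau \cite{KQS} showed that the spectral gap of the energy dynamics is comparable to that of the random walk; see also \cite{CQS}. Our second main theorem treats the entropy in that setting.

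\begin{theorem}\label{thm:graphs}
Let $\theta$ be supported on pairs, which form the edges of a connected graph with conductances $\theta_{ij}$. Let $\mathcal R$ be the largest effective resistance between two vertices.

$(i)$ With an absolute constant $C$,
\[
\frac1{CN\mathcal R}\leq\kappa(\theta)\leq\frac{C\log N}{N\mathcal R},\qquad\qquad
\kappa(\theta)\leq\Gamma(\theta)\leq\min_i\frac{\sum_{j\neq i}\theta_{ij}}{N-1}.
\]

$(ii)$ On the torus $(\mathbb Z/n\mathbb Z)^d$, $n\geq3$, with unit rates on nearest neighbours,
\[
C_d^{-1}\,n^{-\max(d,2)}\leq\kappa(\theta)\leq\Gamma(\theta)\leq C_d\,n^{-\max(d,2)}.
\]
\end{theorem}

The spectral gap on the torus is of order $n^{-2}$. Hence the conjecture holds for all densities in dimensions one and two, and fails in higher dimensions. For pairs, $\kappa_G$ is the best constant in a discrete form of the Moser--Trudinger inequality \cite{Moser}, which explains why the critical dimension is two.

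The idea of the proof is to take the energy out of the system in small random pieces and to watch the pieces being removed. The rule of removal is chosen so that, in equilibrium, what remains is again in equilibrium. We show that the entropy is comparable to the total unevenness, summed over time, of the expected remaining energy. A matching lower bound holds for every block. The expected energies can then be inserted in Definition \ref{def:gauss}. This works directly unless a few particles hold an excessive share of the energy, and that case needs a second argument. The removal rule is the stick-breaking construction of the Dirichlet law \cite{Seth}, used as a localization scheme in the sense of Chen and Eldan \cite{CE}. Revealing one piece at a time, in a way compatible with all the blocks, was suggested to us by the treatment of synchronously updated particles by Bristiel and Caputo \cite{BC}.

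The paper is arranged as follows. Section \ref{sec:removal} introduces the removal process. Section \ref{sec:profiles} expresses the entropy through the energy profiles of this process, and Section \ref{sec:gauss} controls the profiles by $\kappa_G$. The main theorems are proved in Section \ref{sec:proofs}, except for the case of the torus, which is worked out in Section \ref{sec:example}. Section \ref{sec:final} contains some closing remarks, and two elementary lemmas are proved in the Appendix.

\section{The Energies and the Removal Process.}\label{sec:removal}
We work with the energies $X_i=v_i^2$, and return to the signs in Section \ref{sec:proofs}. Fix $0<\alpha\leq1$ and put $a=N\alpha$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $\alpha$. Let
\[
\Delta=\Big\{X\in[0,\infty)^N:\ \sum_iX_i=N\Big\},
\]
and let $\nu$ be the probability measure on $\Delta$ with density proportional to $\prod_iX_i^{\alpha-1}$. The sphere corresponds to $\alpha=1/2$, and the Kipnis--Marchioro--Presutti model \cite{KMP} to $\alpha=1$.

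For $\mu=f\nu$ write $H(\mu)=H(\mu|\nu)$. Let $E_A$ be the conditional expectation under $\nu$ given $(X_j)_{j\notin A}$, and put $\mu^A=(E_Af)\nu$ and $H_A(\mu)=H(\mu|\mu^A)=H(\mu)-H(\mu^A)$. By the chain rule,
\begin{equation}\label{eq:min}
H_A(\mu)\leq H(\mu|g\nu)\quad\text{for every density $g$ that depends only on }(X_j)_{j\notin A}.
\end{equation}
Let $\kappa_\alpha(\theta)$ be the best constant in $\kappa H(\mu)\leq\sum_A\theta_AH_A(\mu)$. We will prove:

\begin{theorem}\label{thm:simplex}
For every $N\geq2$ and all weights, $\kappa_\alpha(\theta)\asymp\kappa_G(\theta)$.
\end{theorem}

Call $\mu$ \emph{regular} if $f$ is continuous and strictly positive on $\Delta$. Until Section \ref{sec:proofs}, $\mu$ is assumed to be regular.

\begin{definition}
Let $X$ have law $\mu$ and set $Y(0)=X$. Independently of the other sites, site $i$ jumps at rate $Y_i(t)$. At a jump, $Y_i$ is replaced by $(1-B)Y_i$, where $B$ is a fresh random variable with density $\alpha(1-b)^{\alpha-1}$ on $(0,1)$. We call $Y$ the \emph{removal process} of $\mu$, and write
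\[
z(t)=X-Y(t),\qquad S(t)=\frac1N\sum_iY_i(t),\qquad \F_t=\sigma\big(z(s):s\leq t\big).
\]
The \emph{profile} at time $t$ is $m(t)=\E[Y(t)|\F_t]$.
\end{definition}

Note that $\E B=1/(1+\alpha)$. Every site jumps infinitely often, and $S(t)$ decreases to $0$. The $k$-th jump of the system occurs at time $t_k$ and at site $\xi_k$, with $t_0=0$. We put
\[
W_k=1-\frac{S(t_k)}{S(t_{k-1})},\qquad I_k=\{\xi_1,\dots,\xi_k\},\qquad X^{(k)}=\frac{Y(t_k)}{S(t_k)}\in\Delta.
\]
Let $\mu_k$ be the law of $X^{(k)}$ given $\F_{t_k}$, let $x^{(k)}\in\Delta$ be its mean, and let $x_k^+=x^{(k)}_{\xi_k}$ be the coordinate of this mean at the site that has just jumped. When only the first step is discussed we write $\xi,W,X',x,x',x^+$ for $\xi_1,W_1,X^{(1)},x^{(0)},x^{(1)},x_1^+$.

The total jump rate $NS(t)$ is $\F_t$-measurable, so the waiting times carry no information. Thus $m(t)=S(t)x^{(k)}$ on $[t_k,t_{k+1})$, and this interval has conditional mean length $1/(NS(t_k))$. After rescaling energy and time, the process that follows a stopping step $k$ is the removal process of $\mu_k$. We refer to this as \emph{restarting}.

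\begin{lemma}\label{lem:step}
$(i)$ If $\mu=\nu$, then $\xi$, $W$ and $X'$ are independent, $\xi$ is uniform, $W$ has density $a(1-w)^{a-1}$, and $X'$ has law $\nu$.

$(ii)$ In general, the density of $\mu_k$ is proportional to $f(z(t_k)+S(t_k)\,\cdot\,)$. In particular $\mu_k$ is regular, it is a function of $z(t_k)$, and $H(\mu_k)\to0$ and $x^{(k)}\to(1,\dots,1)$ almost surely and boundedly.

$(iii)$ For every block $A$, the sequence $H_A(\mu_k)$ is a non-negative supermartingale.
\end{lemma}
\begin{proof}
Given $X$, the density of $\{\xi=i,\,W=w\}$ is $\alpha(1-Nw/X_i)^{\alpha-1}$ for $Nw<X_i$. Multiply it by $\prod_jX_j^{\alpha-1}$ and substitute $X=Nwe_i+(1-w)X'$, which has Jacobian $(1-w)^{N-1}$. The result is $\alpha(1-w)^{a-1}\prod_j(X_j')^{\alpha-1}$, proving $(i)$.

The formula in $(ii)$ follows by iterating $(i)$, because $X=z(t_k)+S(t_k)X^{(k)}$. The limits follow from $S(t_k)\to0$ and the uniform continuity and positivity of $f$.

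For $(iii)$, run the first step from $\mu$ and from $\mu^A$. The chain rule gives $H(\mu|\mu^A)\geq\E H(\mu_1|(\mu^A)_1)$. By $(ii)$ the density of $(\mu^A)_1$ depends only on the coordinates outside $A$. Hence \eqref{eq:min} gives $H_A(\mu)\geq\E H_A(\mu_1)$, and restarting completes the proof.
\end{proof}

The next lemma says that, given the removed energies, all the sites that have jumped are about equally likely to have been the last.

\begin{lemma}\label{lem:last}
For every measurable $\varphi\geq0$,
\[
\sum_{k\geq1}\E\,\varphi(z(t_k),\xi_k)\leq\frac1\alpha\sum_{k\geq1}\E\Big[\frac1{|I_k|}\sum_{i\in I_k}\varphi(z(t_k),i)\Big].
\]
\end{lemma}
\begin{proof}
The law of the first $k$ jumps under $\mu$ has, with respect to their law under $\nu$, a density that depends only on $z(t_k)$. Absorbing it in $\varphi$, we may take $\mu=\nu$. By Lemma \ref{lem:step}, the joint density of the first $k$ jump times, sites and removed amounts $w_1,\dots,w_k$ is then
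\[
\prod_{j=1}^k\alpha\Big(\frac{S(t_j)}{S(t_{j-1})}\Big)^{a-1}e^{-NS(t_{j-1})(t_j-t_{j-1})}
=S(t_k)^{a-1}e^{-NS(t_k)t_k}\prod_{j=1}^k\alpha e^{-w_jt_j}.
\]
Let $p_t=\sum_{r\geq0}\ell_t^{*r}/r!$, where $\ell_t(dw)=\alpha(1-e^{-tw})w^{-1}dw$. Sum the density above over $k$ and integrate out the first $k-1$ jumps. We obtain
\[
\sum_{k\geq1}\Prob\big(\xi_k=i,\ z(t_k)\in dz\big)=\int_0^\infty S^{a-1}e^{-NSt}\,\partial_tp_t(dz_i)\prod_{j\neq i}p_t(dz_j)\,dt,
\]
on the set where $S=1-N^{-1}\sum_jz_j>0$. The Laplace transform of $p_t$ at $\beta>0$ is $(1+t/\beta)^\alpha$. For $\alpha<1$ this equals
\[
1+\frac{\sin\pi\alpha}\pi\int_0^t\Big(\frac{t-u}u\Big)^\alpha\frac{du}{\beta+u}.
\]
So $p_t=\delta_0+p_t(y)dy$, with $p_t(y)=t$ if $\alpha=1$, and otherwise
\[
p_t(y)=\frac{\sin\pi\alpha}\pi\int_0^te^{-yu}\Big(\frac{t-u}u\Big)^\alpha du .
\]
Differentiating gives $t\,\partial_tp_t(y)\geq\alpha p_t(y)$. The substitution $u=tu'$ shows that $p_t(y)/t$ is non-increasing in $t$, so $t\,\partial_tp_t(y)\leq p_t(y)$.

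On the set of those $z$ with a given support $I$, the measures above therefore vanish for $i\notin I$, and for $i\in I$ they are within a factor $1/\alpha$ of each other. Each of them is thus at most $1/(\alpha|I|)$ times their sum. Since $I_k$ is the support of $z(t_k)$, this is the claim.
\end{proof}

\section{The Entropy Relation - From The Density To Its Profiles.}\label{sec:profiles}
We measure the unevenness of a profile on a block by
\[
Q_A(m)=\sum_{i\in A}\frac{(m_i-\overline m_A)^2}{\overline m_A},\qquad Q=Q_{[N]},\qquad \chi_k=\frac1NQ(x^{(k)}).
\]
The function $Q_A$ is convex and homogeneous of degree one. By the remark on waiting times,
\begin{equation}\label{eq:time}
\E\int_0^\infty Q_A(m(t))\,dt=\frac1N\sum_{k\geq0}\E Q_A(x^{(k)}).
\end{equation}
The aim of this section is the following two-sided formula for the entropy.

\begin{theorem}\label{thm:rep}
$H(\mu)\asymp\sum_{k\geq0}\E\chi_k$.
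\end{theorem}

We will use the functions
\[
\phi(y)=y-1-\log y,\qquad \ell(y)=y\log y-y+1,\qquad \omega(y)=\frac{(y-1)^2}{y+1},
\]
and we put $\Omega(x)=\sum_i\omega(x_i)$. They satisfy
\begin{equation}\label{eq:elem}
\tfrac12\omega(y)\leq(\sqrt y-1)^2\leq\min\big(\phi(y),\ell(y)\big),\qquad \ell(y)\leq(y-1)^2.
\end{equation}
Let $h(\mu)$ be the entropy of the law of $(\xi,W)$ relative to its law under $\nu$. By Lemma \ref{lem:step} and the chain rule, $H(\mu)=h(\mu)+\E H(\mu_1)$, and so
\begin{equation}\label{eq:chain}
H(\mu)=\sum_{k\geq0}\E h(\mu_k).
\end{equation}
The entropy of one step can be computed exactly from the profiles.

\begin{lemma}\label{lem:exact}
We have
\begin{equation}\label{eq:exact}
h(\mu)=\frac1N\sum_i\ell(x_i)+\E\phi(x^+),
\end{equation}
and for every $i$,
\begin{equation}\label{eq:moment}
\E[(1-W)x^+;\,\xi=i]=a\,\E[W;\,\xi=i]=\frac{a\,\E X_i^2}{(1+\alpha)N^2}.
\end{equation}
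\end{lemma}
\begin{proof}
The density of $\{\xi=i,\,W=w\}$ and its tail are
\[
s_i(w)=\alpha\,\E\Big[\Big(1-\frac{Nw}{X_i}\Big)^{\alpha-1};X_i>Nw\Big],\qquad
G_i(w)=\int_w^1s_i=\E\Big[\frac{X_i}N\Big(1-\frac{Nw}{X_i}\Big)_+^\alpha\Big].
\]
By Lemma \ref{lem:step} they are continuous and positive on $[0,1)$. Also $s_i(0)=\alpha$ and $G_i(0)=x_i/N$. As $X_i'=(X_i-Nw)/(1-w)$ on this event, the value of $x^+$ there is
\begin{equation}\label{eq:hazard}
x^+=\frac{a\,G_i(w)}{(1-w)s_i(w)}.
\end{equation}
Integrating $(1-w)x^+s_i$ gives the first equality in \eqref{eq:moment}. The second holds since $\Prob(\xi=i|X)=X_i/N$ and $W=BX_i/N$ on $\{\xi=i\}$. Next, \eqref{eq:hazard} gives
\[
\log\frac{s_i(w)}{\alpha(1-w)^{a-1}}=\log x_i+\log\frac{G_i(w)}{G_i(0)}-\log x^+-a\log(1-w).
\]
The expectation of the left side is $h(\mu)$. On the right, the first term has expectation $N^{-1}\sum_i\ell(x_i)$. The second has expectation $-1$, since $G_\xi(W)/G_\xi(0)$ is uniform on $(0,1)$. The last has expectation $\sum_i\int aG_i(w)(1-w)^{-1}dw=\E x^+$.
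\end{proof}

\begin{lemma}\label{lem:compare}
We have
\begin{equation}\label{eq:compare}
\chi_0\lesssim\frac{\Omega(x)}N+\E\omega(x^+)\lesssim h(\mu)\lesssim\chi_0+\E\omega(x^+).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:moment}, $\E[x^+|\xi=i]\geq\alpha x_i/(1+\alpha)$. If $x_i\geq4(1+\alpha)/\alpha$ it follows that
\[
\frac{x_i^2}N\lesssim\E[x^+;\,x^+>2,\,\xi=i]\lesssim\E[\omega(x^+);\,\xi=i].
\]
For the other sites $(x_i-1)^2\lesssim\omega(x_i)$. This proves the first inequality. The second follows from \eqref{eq:elem} and \eqref{eq:exact}.

For the third, note that $\phi(y)\lesssim\omega(y)+\log(1/y)\mathbf 1_{y<1/2}$ and $\Omega(x)/N\leq\chi_0$. So it suffices to show
\begin{equation}\label{eq:log}
\E\big[\log(1/x^+);\,x^+<\tfrac12\big]\lesssim\Prob\big(x^+<\tfrac12\big)+\frac{\Omega(x)}N .
\end{equation}
Fix $i$, drop it from the notation, and regard $x^+$ as the continuous function of $w$ in \eqref{eq:hazard}. Let $J$ be a component of $\{w\in(0,1):x^+(w)<1/2\}$, with left end point $b$. On $J$,
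\[
\log\frac1{x^+(w)}\leq\log\frac1{x^+(b)}+\log\frac{G(b)}{G(w)}+\log\frac{s(w)}{s(b)} .
\]
We integrate each term against $s$ over $J$. The second term contributes at most $\int_Js$, because the mean of $\log(1/u)$ over any interval $(u_0,1)$ is at most $1$.

For the third term, the formula for $s$ shows that $s(w)/s(b)$ is an average, over $y>b$, of the functions
\[
k_y(w)=\Big(\frac{y-w}{y-b}\Big)^{\alpha-1}\mathbf 1_{w<y}.
\]
The function $\log k_y$ is non-decreasing on $(b,y)$. Its mean against $k_y(w)dw$ over an initial segment of $(b,y)$ is therefore at most its mean over all of $(b,y)$, which is $(1-\alpha)/\alpha$. By the convexity of $u\log u$, the third term contributes at most $\frac{1-\alpha}\alpha\int_Js$.

Finally, $x^+(b)=1/2$ unless $b=0$, and in that case $x^+(0)=x_i\leq1/2$. So the first term contributes either $\log2\int_Js$, or at most $N^{-1}x_i\log(1/x_i)\lesssim\omega(x_i)/N$. Summing over $J$ and $i$ gives \eqref{eq:log}.
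\end{proof}

It remains to bound $\sum_k\E\omega(x_k^+)$, which involves only the site that has just jumped. The next two lemmas show that a deviation of the profile at that site lasts long enough to be recorded by $\sum_k\chi_k$.

\begin{lemma}\label{lem:hot}
There is $L\geq2$, depending only on $\alpha$, such that
\[
\sum_{k\geq1}\E[x_k^+;\,x_k^+>L]\lesssim\sum_{k\geq0}\E\chi_k .
\]
\end{lemma}
\begin{proof}
Fix a site $i$, and let $\tau<\tau'<\tau''$ be three of its consecutive jump times. All expectations are conditional on $\F_\tau$. Let $Z=BY_i(\tau)$ be the amount removed at time $\tau'$, so that $\E Z=m_i(\tau)/(1+\alpha)$. Let
\[
J=\big[\tau',\min(\tau'',\tau'+1/Z)\big).
\]
Then $Z\mathbf 1_J(t)$ is $\F_t$-measurable and $Z|J|\leq1$. On $J$ we have $Y_i(t)=(1-B)Y_i(\tau)$, which is also the rate of the next jump. Hence
\[
\E\int_JZm_i(t)\,dt=\E\int_JZY_i(t)\,dt=\E\big[Z\big(1-e^{-(1-B)/B}\big)\big]=c\,\E Z,
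\]
where $c>0$ depends only on $\alpha$, since $B$ is independent of $Y_i(\tau)$ and $\F_\tau$. Now use $(m_i-S)^2\geq2cZ(m_i-S)-c^2Z^2$, and $S(t)\leq S(\tau)$ on $J$. We get
\[
\E\int_J\frac{(m_i(t)-S(t))^2}{S(t)}\,dt\geq\frac{c^2\E Z-2cS(\tau)}{S(\tau)}=\frac{c^2}{1+\alpha}\,\frac{m_i(\tau)}{S(\tau)}-2c.
\]
The ratio $m_i(\tau)/S(\tau)$ is the value of $x_k^+$ for the jump at time $\tau$. If it exceeds $L=4(1+\alpha)/c$, the right side is $\gtrsim x_k^+$. The intervals $J$ attached to different jumps of $i$ are disjoint. Sum over these jumps and over $i$, and use \eqref{eq:time}.
\end{proof}

\begin{lemma}\label{lem:moderate}
$\sum_{k\geq1}\E\omega(x_k^+)\lesssim\sum_{k\geq0}\E\chi_k$.
\end{lemma}
\begin{proof}
We follow the evolution of $\Omega$ over one step. The remainder in the tangent approximation of $\omega$ is
\[
\rho(y,u)=\omega(y)-\omega(u)-\omega'(u)(y-u)=\frac{4(y-u)^2}{(1+y)(1+u)^2}.
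\]
Put $R=1-W$. Since $RX'=X-NWe_\xi$, we have $\E[Rx_j']=x_j-N\E[W;\xi=j]$. Expanding each $\omega(x_j')$ around $x_j$ gives
\begin{equation}\label{eq:expand}
\E[R\,\Omega(x')]=\Omega(x)-N\E[Wg_\xi]+\E\Big[R\sum_j\rho(x_j',x_j)\Big],
\end{equation}
where
\[
g_j=\omega'(x_j)+\frac1N\sum_i\big(\omega(x_i)-x_i\omega'(x_i)\big).
\]
Both $|\omega'(u)|$ and $|\omega(u)-u\omega'(u)|$ are at most $3|u-1|/(u+1)$. As $\Prob(\xi=j)=x_j/N$, it follows that
\[
|g_j|\leq6,\qquad \E g_\xi=\frac{\Omega(x)}N,\qquad \E g_\xi^2\leq18\,\frac{\Omega(x)}N.
\]
The first equality in \eqref{eq:moment} can be written as $(a+1)\E[W;\xi=j]=\E[1+R(x^+-1);\xi=j]$. Therefore
\[
N\E[Wg_\xi]\leq\frac1\alpha\Big(\frac{\Omega(x)}N+\E|g_\xi||x^+-1|\Big).
\]
Inserting this in \eqref{eq:expand}, and using $\Omega(x')\geq R\,\Omega(x')+W\omega(x^+)$, we find
\begin{equation}\label{eq:bellman}
\E\big[R\rho(x^+,x_\xi)+W\omega(x^+)\big]\leq\E\Omega(x')-\Omega(x)+\frac1\alpha\Big(\frac{\Omega(x)}N+\E|g_\xi||x^+-1|\Big).
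\end{equation}

Let $L$ be as in Lemma \ref{lem:hot}. For $y\leq L$ we have
\[
\omega(y)\leq5\rho(y,u)+9L\frac{\omega(u)}{1+u},\qquad |g_j||y-1|\leq\frac\alpha{10}\omega(y)+\frac{5(1+L)}{2\alpha}g_j^2 .
\]
The first of these follows from $(y-1)^2\leq2(y-u)^2+2(u-1)^2$ when $u\leq2$, and from $\omega(y)\leq L$ when $u>2$. The second is Young's inequality. For $y>L$ we use $\omega(y)\leq y$ and $|g_j||y-1|\leq6y$. Write $\omega(x^+)=R\omega(x^+)+W\omega(x^+)$, and note that $\E[\omega(x_\xi)/(1+x_\xi)]\leq\Omega(x)/N\leq\chi_0$. Then \eqref{eq:bellman} yields
\[
\tfrac12\E\omega(x^+)\leq5\big(\E\Omega(x')-\Omega(x)\big)+C_\alpha\big(\chi_0+\E[x^+;x^+>L]\big).
\]
Apply this to each $\mu_k$ and sum. The first term telescopes, and $\E\Omega(x^{(k)})\to0$ by Lemma \ref{lem:step}. Lemma \ref{lem:hot} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Combine \eqref{eq:chain}, Lemma \ref{lem:compare} and Lemma \ref{lem:moderate}.
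\end{proof}

The constants in Theorem \ref{thm:rep} do not depend on $N$. We may therefore apply it inside any block.

\begin{corollary}\label{cor:block}
For every block $A$, $\ N^{-1}\sum_{k\geq0}\E Q_A(x^{(k)})\lesssim H_A(\mu)$.
\end{corollary}
\begin{proof}
Condition on the whole trajectories $Y_j(\cdot)$, $j\notin A$. Up to a rescaling, the sites of $A$ then perform the removal process of a regular law on a simplex with $|A|$ coordinates. The entropy of this law has expectation $H_A(\mu)$. Let $m^A(t)$ be the corresponding profile. The integral in \eqref{eq:time} is invariant under the rescaling, so Theorem \ref{thm:rep} gives $\E\int_0^\infty Q_A(m^A(t))dt\lesssim H_A(\mu)$. Since $m_i(t)=\E[m_i^A(t)|\F_t]$ for $i\in A$ and $Q_A$ is convex, Jensen's inequality and \eqref{eq:time} give the result.
\end{proof}

\section{The Entropy Relation - From The Profiles To The Gaussians.}\label{sec:gauss}
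In this section we assume $\kappa_G(\theta)>0$ and write
\[
\D(\mu)=\frac1{\kappa_G(\theta)}\sum_A\theta_AH_A(\mu).
\]
We want to show that $\sum_k\E\chi_k\lesssim\D(\mu)$. By Lemma \ref{lem:step}$(iii)$,
\begin{equation}\label{eq:stop}
\E[\D(\mu_k);\,k<\infty]\leq\D(\mu)\quad\text{for every stopping step }k.
\end{equation}
The following two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:pointwise}
For $x\in\Delta$ with positive coordinates let $T_i=1+x_i^2$. Then $\Phi_A(T)\lesssim Q_A(x)$ for every block $A$, and $\Phi(T)\gtrsim\min(Q(x),N)$.
\end{lemma}

\begin{lemma}\label{lem:dirichlet}
For each $\beta>0$ there is $c_\beta>0$ with the following property. Let $\nu_\beta$ be the Dirichlet law with all parameters equal to $\beta$ on the probability vectors $(y_i)_{i\in A}$. Let $\pi$ be a law on these vectors under which each $\log y_i$ is integrable, and let $T_i=\exp\int\log y_i\,d\pi$. Then $H(\pi|\nu_\beta)\geq c_\beta\Phi_A(T)$.
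\end{lemma}

We first deal with the steps at which $\chi_k$ is bounded, and with those at which a fixed fraction of the sites has already jumped.

\begin{lemma}\label{lem:easy}
For every $\varepsilon>0$,
\[
\sum_{k\geq0}\E\min(\chi_k,1)\lesssim\D(\mu),\qquad \sum_{k\geq0}\E\big[\chi_k;\,|I_k|\geq\varepsilon N\big]\lesssim(1+\varepsilon^{-1})\D(\mu).
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:pointwise} and the definition of $\kappa_G$ give
\[
\kappa_G\min(\chi_k,1)\lesssim\frac1N\sum_A\theta_AQ_A(x^{(k)}).
\]
So the first bound follows from Corollary \ref{cor:block}.

By the first inequality in \eqref{eq:compare}, the second sum is at most a constant times
\[
\frac1N\sum_{k\geq0}\E\Omega(x^{(k)})+\sum_{k\geq1}\E\big[\omega(x_k^+);\,|I_k|\geq\varepsilon N\big].
\]
Both $x^{(k)}$ and $I_k$ are functions of $z(t_k)$. Hence Lemma \ref{lem:last} bounds the last sum by $(\alpha\varepsilon N)^{-1}\sum_k\E\Omega(x^{(k)})$. Finally, $\Omega(x^{(k)})/N\leq\min(\chi_k,2)$.
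\end{proof}

What is left are the early steps at which the profile is very uneven. These come from particles of large energy. To measure that energy we use, for $\lambda>0$,
\[
g_\lambda(y)=\frac{\lambda y^2}{1+\lambda y},\qquad P_\lambda(X)=\sum_ig_\lambda(X_i),\qquad X_*=\max_iX_i .
\]
The function $g_\lambda$ is convex and increasing, and $g_\lambda(uy)\geq u^2g_\lambda(y)$ for $0\leq u\leq1$.

We cannot insert $X$ itself in the definition of $\kappa_G$, since $\Phi_A(X)$ is of order $|A|$ even in equilibrium. Instead we split each energy in two, observe one part, and insert the resulting prediction of the other part.

\begin{lemma}\label{lem:split}
There is $K\geq1$, depending only on $\alpha$, such that with
\[
\Psi(X)=\sup_{\lambda>0}\big(P_\lambda(X)-K\lambda N\big)\geq0
\]
the following bounds hold when $X$ has law $\mu$:
\begin{align}
\E\Phi(X)&\lesssim\D(\mu)+N,\label{eq:crude}\\
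\E P_{1/\sqrt N}(X)&\lesssim\D(\mu)+\sqrt N,\label{eq:fixed}\\
\E\big[\Psi(X)+X_*\big]&\lesssim\D(\mu)+\sqrt N.\label{eq:adaptive}
\end{align}
\end{lemma}
\begin{proof}
Let $U_i$ be independent $\mathrm{Beta}(\alpha/2,\alpha/2)$ variables, independent of $X$. Put
\[
Z_i=U_iX_i,\qquad Z_i'=(1-U_i)X_i,\qquad T_i=\exp\E[\log Z_i'\,|\,Z].
\]
If $X$ had law $\mu^A$, then by the beta--gamma algebra the vector $(Z_i'/\sum_{j\in A}Z_j')_{i\in A}$ would have law $\nu_{\alpha/2}$ and be independent of $Z$. The chain rule and Lemma \ref{lem:dirichlet} therefore give $H_A(\mu)\gtrsim\E\Phi_A(T)$. Here we used that $\Phi_A$ is unchanged when $T$ is multiplied by a constant. By the definition of $\kappa_G$,
\begin{equation}\label{eq:oneshot}
\E\Phi(T)\lesssim\D(\mu).
\end{equation}

We now compare $T$ with $X$. For $\Lambda\geq1$ let
\[
J_i=\log^+\frac{U_i}{\Lambda(1-U_i)},\qquad n_i=\E[J_i|Z],\qquad \zeta_i=\frac{U_i^2}2-2J_i .
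\]
Fix $\Lambda$, depending only on $\alpha$, so that $\E\zeta_i>0$. The definition of $T$ and Jensen's inequality give
\begin{equation}\label{eq:Tbounds}
T_i\geq\Lambda^{-1}e^{-n_i}Z_i,\qquad \overline T:=\frac1N\sum_iT_i\leq1 .
\end{equation}

\emph{Proof of \eqref{eq:crude}.} Let $\pi_i=Z_i/\sum_jZ_j$. By \eqref{eq:Tbounds} and the concavity of the logarithm,
\[
\E\log\overline T\geq\E\log\Big(\frac1N\sum_iZ_i\Big)-\log\Lambda-\sum_i\E[\pi_iJ_i].
\]
The first term is at least $\E\log U_1$, again by concavity. Let $\pi_i^*$ be the value of $\pi_i$ when $U_i$ is replaced by $1$. It is independent of $U_i$, and $U_i\pi_i^*\leq\pi_i\leq\pi_i^*$. Hence $\E[\pi_iJ_i]\leq\E J_1\,\E\pi_i^*\leq2\,\E J_1\,\E\pi_i$. It follows that $\E\log\overline T\geq-C_\alpha$. Also
\[
-\sum_i\E\log T_i=-\sum_i\E\log Z_i'\geq-\sum_i\E\log X_i=\E\Phi(X).
\]
Thus $\E\Phi(T)\geq\E\Phi(X)-C_\alpha N$, and \eqref{eq:crude} follows from \eqref{eq:oneshot}.

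\emph{Proof of \eqref{eq:fixed}.} We have $\Phi(T)=\sum_i\phi(T_i/\overline T)$, and $\phi(y)\geq y/7$ for $y\geq2$. Since $\overline T\leq1$, separating the sites with $T_i\geq2$ from the others gives $P_\lambda(T)\leq7\Phi(T)+2\lambda N$. On the other hand, \eqref{eq:Tbounds} gives $g_\lambda(T_i)\geq\Lambda^{-2}(1-2n_i)g_\lambda(Z_i)$. Using $U_i^2g_\lambda(X_i)\leq g_\lambda(Z_i)\leq g_\lambda(X_i)$, we obtain for every $\lambda>0$
\begin{equation}\label{eq:lambda}
\Lambda^2\big(7\Phi(T)+2\lambda N\big)\geq\frac12P_\lambda(Z)+\E\Big[\sum_ig_\lambda(X_i)\zeta_i\,\Big|\,Z\Big].
\end{equation}
The last term has non-negative expectation, and $\E[P_\lambda(Z)|X]\geq\E U_1^2\,P_\lambda(X)$. Taking $\lambda=1/\sqrt N$ proves \eqref{eq:fixed}. Since $X_*\leq2P_{1/\sqrt N}(X)+\sqrt N$, this also proves the bound on $\E X_*$ in \eqref{eq:adaptive}.

\emph{Proof of \eqref{eq:adaptive}.} Given $X$, label the sites so that $X_1\geq\dots\geq X_N$, and let
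\[
M=\max_{0\leq r\leq N}\Big(-\sum_{i\leq r}X_i\zeta_i\Big).
\]
The numbers $g_\lambda(X_i)/X_i$ lie in $[0,1]$ and are non-increasing in $i$. Summation by parts therefore shows that $\sum_ig_\lambda(X_i)\zeta_i\geq-M$ for all $\lambda$ at once.

The variable $\zeta_1$ has positive mean and a finite exponential moment. So there is $s>0$, depending only on $\alpha$, with $\E e^{-s'\zeta_1}\leq1$ for $0\leq s'\leq s$. Given $X$, the sequence $\exp(-sX_*^{-1}\sum_{i\leq r}X_i\zeta_i)$ is then a supermartingale in $r$. Its maximal inequality gives $\E[M|X]\leq X_*/s$.

We can now take the supremum over $\lambda$ in \eqref{eq:lambda}:
\[
14\Lambda^2\Phi(T)+2\E[M|Z]\geq\sup_{\lambda>0}\big(P_\lambda(Z)-4\Lambda^2\lambda N\big).
\]
With $K=4\Lambda^2/\E U_1^2$, the conditional expectation of the right side given $X$ is at least $\E U_1^2\,\Psi(X)$. Together with \eqref{eq:oneshot} and the bound on $\E X_*$, this proves \eqref{eq:adaptive}.
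\end{proof}

Fix the constants
\[
K'=8K+2,\qquad t_*=\frac1{4K'},\qquad \varepsilon=\frac{t_*}4 ,
\]
and call a step $k\geq0$ \emph{early} if $|I_k|<\varepsilon N$. A step that is early for the original process is also early for the process restarted at any previous step.

\begin{lemma}\label{lem:early}
We have
\begin{equation}\label{eq:early1}
\E\sum_{k\ \mathrm{early}}\chi_k\lesssim\D(\mu)+N,
\end{equation}
and for every $K''\geq4(1+\alpha)K'$,
\begin{equation}\label{eq:early2}
\E\sum_{k\ \mathrm{early}}(\chi_k-K'')_+\lesssim\D(\mu)+\sqrt N .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:moment}, $\chi_k\leq(1+\alpha)N\E[W_{k+1}|\F_{t_k}]$. If $k_0$ is the last early step, then
\[
\sum_{k\leq k_0}W_{k+1}\leq1+\log\frac1{S(t_{k_0})} .
\]
At step $k_0$ at least $N/2$ sites still hold their initial energy. Thus $2S(t_{k_0})$ is at least the geometric mean of these energies, and
\[
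\log\frac1{2S(t_{k_0})}\leq\frac2N\sum_i\log^+\frac1{X_i}\leq2+\frac2N\Phi(X).
\]
So \eqref{eq:early1} follows from \eqref{eq:crude}.

For \eqref{eq:early2} let
\[
r(t)=\sum_iz_i(t),\qquad V(t)=\sum_iY_i(t)^2,\qquad \Xi=\sup_{t\geq0}\big(r(t)-K'Nt\big).
\]
We claim that
\begin{equation}\label{eq:Xi}
\E[\Xi|X]\lesssim\Psi(X)+X_* .
\end{equation}
Condition on $X$. The variables $z_i(t)$ are independent, lie in $[0,X_*]$, and have means at most $\min(X_i,tX_i^2)\leq2g_t(X_i)$. Hence $\E r(t)\leq2\Psi+2KNt$. Since $e^u\leq1+2u$ on $[0,1]$, we also have $\E\exp\big((r(t)-2\E r(t))/X_*\big)\leq1$.

Let $s_j=2^jX_*/N$ for $j\geq0$. On $[0,s_0]$ we bound $r(t)$ by $r(s_0)$, whose mean is at most $2\Psi+2KX_*$. On $[s_{j-1},s_j]$, the choice of $K'$ gives
\[
r(t)-K'Nt\leq4\Psi+\big(r(s_j)-2\E r(s_j)-Ns_j\big)_+ ,
\]
and the last term has mean at most $X_*e^{-2^j}$. Summing these last terms over $j$ proves \eqref{eq:Xi}.

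Let $k_1$ be the first step with $S(t_{k_1})<1/2$. By convexity,
\[
(\chi_k-K'')_+\leq\E\Big[\Big(\frac{V(t_k)}{NS(t_k)^2}-K''\Big)_+\,\Big|\,\F_{t_k}\Big].
\]
Steps occur at rate $NS(t)$, and $S\geq1/2$ before step $k_1$. Therefore
\[
\E\sum_{k<k_1}(\chi_k-K'')_+\leq2\,\E\int_0^\infty\big(V(t)-(1+\alpha)K'N\big)_+dt .
\]
The process $V$ is non-increasing, so the integrand is positive exactly before a stopping time $\tau$ of $Y$. Moreover, $r(t)-(1+\alpha)^{-1}\int_0^tV$ is a martingale. Optional stopping shows that the right side equals $2(1+\alpha)\E[r(\tau)-K'N\tau]$, which is at most $2(1+\alpha)\E\Xi$. By \eqref{eq:Xi} and \eqref{eq:adaptive}, this is $\lesssim\D(\mu)+\sqrt N$.

For the steps $k\geq k_1$ we restart at $k_1$ and use \eqref{eq:early1} and \eqref{eq:stop}:
\[
\E\sum_{k\geq k_1,\ k\ \mathrm{early}}\chi_k\lesssim\D(\mu)+N\,\Prob(k_1\text{ is early}).
\]
In view of \eqref{eq:adaptive}, it remains to show that $N\Prob(k_1\text{ is early}\,|X)\lesssim\Psi(X)+X_*$. We may assume $\Psi(X)\leq N/4$. If $t_{k_1}\leq t_*$ then $\Xi\geq N/4$, and Markov's inequality with \eqref{eq:Xi} covers this event. If $t_{k_1}>t_*$ and $k_1$ is early, then fewer than $\varepsilon N$ sites have jumped by time $t_*$. The number of sites that jump by time $t_*$ is a sum of independent Bernoulli variables, with mean
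\[
\sum_i\big(1-e^{-t_*X_i}\big)\geq\sum_i\frac{t_*X_i}{1+t_*X_i}=t_*\big(N-P_{t_*}(X)\big)\geq t_*\big(N-\Psi-KNt_*\big)\geq2\varepsilon N .
\]
By Chebyshev's inequality this event has probability at most $2/(\varepsilon N)$. As $X_*\geq1$, the proof is complete.
\end{proof}

The term $\sqrt N$ in \eqref{eq:early2} can be removed, because a very uneven profile already forces $\D$ to be at least of that size.

\begin{theorem}\label{thm:profiles}
$\sum_{k\geq0}\E\chi_k\lesssim\D(\mu)$.
\end{theorem}
\begin{proof}
Suppose that $\chi_0>K''$, so that $|x|^2=\sum_ix_i^2\geq K''N$. With $\lambda=1/\sqrt N$, convexity gives
\[
\E P_\lambda(X)\geq P_\lambda(x)\geq\frac{\lambda|x|^2}{1+\lambda|x|}\geq\frac12\sqrt{K''N}.
\]
Fix $K''\geq4(1+\alpha)K'$, depending only on $\alpha$, so large that this and \eqref{eq:fixed} imply $\sqrt N\lesssim\D(\mu)$. For laws with $\chi_0>K''$, the right side of \eqref{eq:early2} is then $\lesssim\D(\mu)$.

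For a general $\mu$, restart at the first step $k_2$ with $\chi_{k_2}>K''$. By the above and \eqref{eq:stop},
\[
\E\sum_{k\ \mathrm{early}}(\chi_k-K'')_+\lesssim\E[\D(\mu_{k_2});\,k_2<\infty]\leq\D(\mu).
\]
Since $\chi_k\leq K''\min(\chi_k,1)+(\chi_k-K'')_+$, Lemma \ref{lem:easy} bounds all the remaining terms.
\end{proof}

\section{Proof of the Main Theorems.}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thm:simplex}]
Theorems \ref{thm:rep} and \ref{thm:profiles} give
\[
\kappa_GH(\mu)\lesssim\sum_A\theta_AH_A(\mu)
\]
for regular $\mu$. Any density of finite entropy is an $L^1$ limit of regular densities whose entropies converge to its own. Along such a sequence $H(\mu^A)$ is lower semicontinuous, so $H_A$ is upper semicontinuous and the inequality passes to the limit. Thus $\kappa_\alpha\gtrsim\kappa_G$.

For the converse, fix $T$ and take independent $\mathrm{Gamma}(\alpha)$ variables $\eta_i$. Let $\mu_T$ be the law of the vector $X_i=NT_i\eta_i/\sum_jT_j\eta_j$. Its density with respect to $\nu$ is proportional to $(\sum_iX_i/T_i)^{-a}$. The difference $\E\log X_i-\log T_i$ does not depend on $i$, so Lemma \ref{lem:dirichlet} gives $H(\mu_T)\gtrsim\Phi(T)$.

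Let $T'$ be obtained by averaging $T$ over $A$. The density of $\mu_{T'}$ depends only on the coordinates outside $A$. By \eqref{eq:min} and the data processing inequality, $H_A(\mu_T)$ is at most the entropy of the law of $(T_i\eta_i)_i$ relative to that of $(T_i'\eta_i)_i$. This equals $\alpha\Phi_A(T)$, and hence $\kappa_\alpha\lesssim\kappa_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under $\sigma^N$ the vector $(v_i^2)_i$ has law $\nu$ with $\alpha=1/2$, and the signs of the $v_i$ are uniform and independent of it. Testing \eqref{eq:shearer} on densities that are even in each variable gives $\kappa\leq\kappa_{1/2}$.

For a general $F$, let $F^A$ be its average over the signs of the variables in $A$, and let $\overline F=F^{[N]}$. Identifying densities with measures, we have
\[
H_N(F)=H_N(\overline F)+H(F|\overline F).
\]
Averaging over the signs commutes with $E_A$, so $H_A(\overline F)\leq H_A(F)$ by data processing. The function $E_AF$ is even in the variables of $A$, so $H(F|F^A)\leq H_A(F)$.

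Let $\theta_*=\min_i\sum_{A\ni i}\theta_A$. Shearer's inequality states that, for a product measure, $\theta_*$ times the entropy is at most the $\theta$-weighted sum of the conditional entropies of the blocks (see \cite{CS}). Applied to the signs, given the energies, it reads
\[
\theta_*H(F|\overline F)\leq\sum_A\theta_AH(F|F^A).
\]
Finally, taking $T=(1,\dots,1)+\delta e_i$ with $\delta\to0$ in Definition \ref{def:gauss} shows that $\kappa_G\leq\theta_*$. So both parts of $\kappa_GH_N(F)$ are at most an absolute constant times $\sum_A\theta_AH_A(F)$.
\end{proof}

To estimate $\kappa_G$ in practice, let $T_i(s)=T_i/(1+sT_i)$. A direct computation gives $\frac d{ds}\Phi_A(T(s))=-Q_A(T(s))$, and $\Phi_A(T(s))\to0$ as $s\to\infty$. Integrating in $s$ and using homogeneity,
\begin{equation}\label{eq:flow}
\kappa_G(\theta)\geq\inf_{x\in\Delta}\frac{\sum_A\theta_AQ_A(x)}{Q(x)} .
\end{equation}
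For weights on pairs write $\En(w)=\sum_{i<j}\theta_{ij}(w_i-w_j)^2$. Since $Q_{\{i,j\}}(x)\geq(\sqrt{x_i}-\sqrt{x_j})^2$, the numerator in \eqref{eq:flow} is at least $\En(\sqrt x)$. Recall that $\mathcal R$ is the best constant in the inequality $\max_{i,j}(w_i-w_j)^2\leq\mathcal R\,\En(w)$.

\begin{proof}[Proof of Theorem \ref{thm:graphs}$(i)$]
For $x\in\Delta$,
\[
Q(x)=\frac1N\sum_{i<j}(x_i-x_j)^2\leq\frac{2\mathcal R\,\En(\sqrt x)}N\sum_{i<j}(x_i+x_j)\leq2N\mathcal R\,\En(\sqrt x).
\]
Hence $\kappa_G\geq1/(2N\mathcal R)$.

Next choose $w$ with oscillation $1$ and $\En(w)=1/\mathcal R$. After a change of sign if necessary, $\max w$ exceeds the mean of $w$ by at least $1/2$. For $T_i=N^{4w_i}$ we then have $\Phi(T)\geq N\log N$, while
\[
\Phi_{\{i,j\}}(T)=2\log\cosh\big(2(w_i-w_j)\log N\big)\leq4(w_i-w_j)^2\log^2N .
\]
Hence $\kappa_G\leq4\log N/(N\mathcal R)$. The bounds on $\kappa$ now follow from Theorem \ref{thm:main}.

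To bound $\Gamma$ we concentrate the energy on one particle, as is done for the complete graph in \cite{GWX}. Fix $i$, and let $F_\delta$ be the uniform density on $\{\sum_{j\neq i}v_j^2\leq\delta\}$. With $N$ fixed and $\delta\to0$,
\[
H_N(F_\delta)=\tfrac12(N-1)\log(1/\delta)+O(1).
\]
Let $C_t$ be the set consisting of $i$ and the particles reached from $i$ by a time-ordered chain of collisions up to time $t$. The particles outside $C_t$ have total energy at most $\delta$ at time $t$. For $0<u<1$ the function $\prod_j|v_j|^{-u}$ is integrable on the sphere. Using its logarithm in the variational formula for the entropy,
\[
H_N(e^{t\mathcal L}F_\delta)\geq\tfrac u2\,\E(N-|C_t|)\log(1/\delta)-O(1).
\]
Letting $\delta\to0$ and then $u\to1$ gives
\[
e^{-\Gamma t}(N-1)\geq\E(N-|C_t|)=N-1-t\sum_{j\neq i}\theta_{ij}+O(t^2).
\]
Comparing the derivatives at $t=0$ finishes the proof.
\end{proof}

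\section{A Non Trivial Example.}\label{sec:example}
We turn to the torus, where $N=n^d$ and Theorem \ref{thm:known} gives no information once $N>3$. The eigenvalues of the form $\En$ are $\lambda_p=4\sum_l\sin^2(\pi p_l/n)\geq16|p|^2/n^2$, for integer vectors $p\in(-n/2,n/2]^d$.

\begin{proof}[Proof of Theorem \ref{thm:graphs}$(ii)$]
Take $F=1+\delta\sum_iu_iv_i^2$ with $\sum_iu_i=0$, and let $\delta\to0$. Since $\int v_1^4d\sigma^N=3\int v_1^2v_2^2d\sigma^N$, the ratio defining $\Gamma$ tends to $\En(u)/\sum_iu_i^2$. Thus $\Gamma\leq4\pi^2/n^2$. Part $(i)$ gives $\Gamma\leq2d/(n^d-1)$. This proves the upper bound.

For $d=1$ we have $\mathcal R\leq n$. For $d\geq3$, Fourier expansion gives $\mathcal R\leq4N^{-1}\sum_{p\neq0}\lambda_p^{-1}\leq C_d$. In both cases the lower bound follows from part $(i)$.

For $d=2$ part $(i)$ loses a logarithm, so we return to \eqref{eq:flow}. Let $x\in\Delta$, let $\overline w\leq1$ be the mean of $w=\sqrt x$, and let $u=w-\overline w$. In the $\ell^2$ norm, $\|u\|^2\leq N$ and $\|u\|^2\leq n^2\En(w)/16$. On each row of the torus, the maximum of $u^2$ is at most its mean plus its total variation. Therefore
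\[
\sum_{\text{rows}}\max u^2\leq\frac{\|u\|^2}n+2\|u\|\,\En(w)^{1/2}\leq3\|u\|\,\En(w)^{1/2},
\]
and the same holds for the columns. Multiplying the two bounds gives Ladyzhenskaya's inequality $\sum_iu_i^4\leq9\|u\|^2\En(w)$. Consequently
\[
Q(x)\leq\sum_i(x_i-\overline w^2)^2\leq2\sum_iu_i^4+8\|u\|^2\leq19\,n^2\En(\sqrt x).
\]
So $\kappa_G\geq1/(19n^2)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
Large blocks are handled in the same way. Divide a torus of side $nl$ into $n^d$ cubes of side $l$, and give unit weight to each union of two adjacent cubes. Then $\kappa$ is of order $n^{-\max(d,2)}$, uniformly in $l$. For the upper bound, take profiles in Definition \ref{def:gauss} that are constant on the cubes. For the lower bound, split $Q(x)$ into the variance between the cubes and the variances inside them. The first part is controlled by the estimates above and the convexity of $Q_A$. The contribution of one cube to the second part is at most $\overline x_AQ_A(x)\leq n^dQ_A(x)$, for any weighted block $A$ that contains it.
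\end{remark}

\section{Final Remarks.}\label{sec:final}
We close with some comments on what has and has not been proved.
\begin{itemize}
\item Theorem \ref{thm:main} determines $\kappa$ only up to an absolute factor, which we made no attempt to optimise. In particular it does not recover the exact constant $2$ of \cite{CLL}. We do not know whether $\kappa=\kappa_G$ in general.
\item We proved $\Gamma\geq\kappa\geq C^{-1}\kappa_G$ for all weights. A matching upper bound on $\Gamma$ was obtained for the tori, and for the graphs on which $\mathcal R\min_i\sum_{j\neq i}\theta_{ij}$ is bounded. Whether $\Gamma$ is comparable to $\kappa$ for all weights remains open.
\item Theorem \ref{thm:simplex} with $\alpha=1$ transfers the bounds on $\kappa$ in Theorem \ref{thm:graphs} to the Kipnis--Marchioro--Presutti model. On one and two dimensional tori, its entropy therefore decays at the diffusive rate for every initial datum of finite entropy.
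\item The removal process relies on energy being the only conserved quantity. It would be interesting to find a substitute for it when momentum is conserved as well.
\end{itemize}

\appendix
\section{Additional Proofs.}
\begin{proof}[Proof of Lemma \ref{lem:pointwise}]
We have $\Phi_A(T)=\min_{\tau>0}\sum_{i\in A}\phi(T_i/\tau)$. Let $b=\overline x_A$, choose $\tau=1+b^2$, and put $y=T_i/\tau$. It is enough to show that $\phi(y)\lesssim(x_i-b)^2/b$. There are three cases.
\begin{itemize}
\item If $x_i\geq2b$, then $\phi(y)\leq y-1\leq x_i^2/(1+b^2)\leq2(x_i-b)^2/b$.
\item If $b/2\leq x_i\leq2b$, then $y\geq1/4$, and $\phi(y)\lesssim(y-1)^2\lesssim(x_i-b)^2b^2/(1+b^2)^2\lesssim(x_i-b)^2/b$.
\item If $x_i\leq b/2$, then $\phi(y)\leq\log(1+b^2)\leq b\leq4(x_i-b)^2/b$.
\end{itemize}
For the lower bound, the mean of $T$ is $\overline T=2+Q(x)/N$. Write $\overline T=1+q^2$ with $q\geq1$. Then $|\sqrt{T_i}-\overline T^{1/2}|\geq|x_i-q|/3$. By \eqref{eq:elem},
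\[
\Phi(T)\geq\frac1{\overline T}\sum_i\big(\sqrt{T_i}-\overline T^{1/2}\big)^2\geq\frac{\sum_i(x_i-q)^2}{9\overline T}\geq\frac{Q(x)}{9(2+Q(x)/N)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dirichlet}]
Let $\psi$ be the digamma function and $\gamma(s)=\int_0^s(\psi(\beta+u)-\psi(\beta))\,du$. If $s_i>-\beta$ and $\sum_is_i=0$, Dirichlet's integral gives
\[
\log\int\prod_iy_i^{s_i}\,d\nu_\beta=\sum_i\gamma(s_i).
\]
We claim that for a small enough $c\in(0,\min(1,\beta/2))$, depending only on $\beta$,
\begin{equation}\label{eq:gamma}
\gamma(c(r-1))\leq c\,\ell(r)\qquad\text{for all }r\geq0 .
\end{equation}
If $r\leq1+c^{-1/2}$, the left side is at most $\frac12\psi'(\beta/2)c^2(r-1)^2$, while
\[
\ell(r)\geq\frac{(r-1)^2}{2\max(1,r)}\geq\frac{\sqrt c}4(r-1)^2 .
\]
If $r>1+c^{-1/2}$, put $s=c(r-1)$. Since $\psi$ is increasing and $\psi\leq\log$,
\[
\gamma(s)\leq s\big(\log(\beta+s)-\psi(\beta)\big)\leq s\big(\log r+\log(\beta\sqrt c+c)-\psi(\beta)\big),
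\]
while $c\,\ell(r)\geq s(\log r-1)$. In both cases \eqref{eq:gamma} holds for small $c$.

Now let $r_i=T_i/\overline T_A$ and $s_i=c(r_i-1)$. The variational formula for the entropy and \eqref{eq:gamma} give
\[
H(\pi|\nu_\beta)\geq\sum_is_i\log T_i-\sum_i\gamma(s_i)\geq c\sum_i(r_i-1)\log r_i-c\sum_ir_i\log r_i=c\,\Phi_A(T).\qedhere
\]
\end{proof}

\end{document}
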